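\documentclass[11pt,reqno]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\cen}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Op}{Op}
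\DeclareMathOperator{\MOp}{MOp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Kac--Moody opers and quantum conformal Toda}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a symmetrizable Kac--Moody algebra of affine or indefinite type, and let $W^\eps$ be the joint kernel of its screening operators in the Heisenberg vertex algebra of level $\eps$. We prove that $W^\eps$ is freely generated by the conformal vector and the currents of the centre of $\g$. This holds for every $\eps\in\CC\setminus\QQ_{>0}$, and at positive integral levels. In indefinite type we show that opers have a canonical form, and we identify $W^0$, equivariantly under changes of coordinate, with the algebra of functions on opers on the disc. These results extend a theorem of Young, which is the case of affine $\g$ and $\eps=0$.

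At the same levels we classify the local integrals of motion. In indefinite type they all come from $W^\eps$; in particular, hyperbolic Toda theories have no independent conserved currents of higher spin. In affine type the remaining ones are precisely the primary lifts of the integrals of motion of quantum affine Toda theory of spin at least two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}
Toda field theory attaches to a symmetrizable Kac--Moody algebra $\g$ a $W$-algebra, defined as the joint kernel of screening operators in a Fock space. We compute this algebra for infinite-dimensional $\g$, both classically and after quantization, and relate it to opers and to integrals of motion.

\subsection{}
We first recall what is known. Let $\g=\g(A)$, where $A=(a_{ij})_{i,j\in I}$ is an indecomposable symmetrizable generalized Cartan matrix. Let $\h$ be its Cartan subalgebra and $\cen\subset\h$ its centre, whose dimension $r$ is the corank of $A$. For $\eps\in\CC$, let $\pi_0^\eps$ be the Heisenberg vertex algebra of $\h$ at level $\eps$, and put
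\[ W^\eps:=\bigcap_{i\in I}\ker S_{\al_i}\subset\pi_0^\eps, \]
where $S_{\al_i}$ is the screening operator of the simple root $\al_i$. The value $\eps=0$ gives the classical theory.

In finite type there is a commutative diagram
\begin{equation}\label{diagram}
\begin{tikzcd}
\pi_0^0 \rar{\sim} & \Fun\MOp_\g(D)\\
W^0 \uar[hook]\rar{\sim} & \Fun\Op_\g(D)\uar[hook]
\end{tikzcd}
\end{equation}
whose right column consists of the functions on Miura opers and on opers on the disc $D$. It is equivariant for the group $\Aut\OO$ of changes of coordinate \cite{F}. Young \cite[Theorem 1]{Y} established the same diagram in affine type, where $W^0$ has just two generators: the conformal vector $\bar\omega$ and the state $\delta_{-1}\ket0$ given by the imaginary root. He also lifted the classical integrals of motion of affine Toda theory to conformal primaries in $\pi_0^0$.

Less is known in indefinite type. Shabat and Yamilov \cite{SY} showed that, for invertible $A$, a complete set of classical conserved currents exists only in finite type. Gebert, Inami and Mizoguchi \cite{GIM} checked that hyperbolic Toda theories have no new currents of spin $3$ or $4$, and conjectured that all these theories are non-integrable. Systems of quantum screenings which admit a current of spin $3$ are studied in \cite{LS}.

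\subsection{}
From now on $\g$ is of affine or indefinite type. Put $\tau_i:=\eps(\al_i|\al_i)/2$, and call $\eps$ \emph{regular} if
\[ \tau_i\notin\QQ_{>0}\setminus\ZZ\qquad\text{for all } i\in I. \]
Every $\eps\in\CC\setminus\QQ_{>0}$ is regular, including $\eps=0$. Let $\bar L_n$ be the modes of $\bar\omega$, and let $z^1,\dots,z^r$ be a basis of $\cen$. Our main result is the following.

\begin{thm}\label{thmW}
If $\eps$ is regular, then $W^\eps$ is freely generated by $\bar\omega$ and the states $z^k_{-1}\ket0$. That is, it has a basis consisting of the vectors
\begin{equation}\label{basis}
\bar L_{-n_1}\cdots\bar L_{-n_p}\,\mathsf m\,\ket0,\qquad p\geq0,\quad n_1\geq\dots\geq n_p\geq2,
\end{equation}
where $\mathsf m$ runs over the monomials in the $z^k_{-n}$, $n\geq1$.
\end{thm}

Thus, if $A$ is invertible (for instance if $\g=E_{10}$) and $\eps\neq0$ is regular, then $W^\eps$ is the universal Virasoro vertex algebra. For affine $\g$ and generic $\eps$, the theorem can be deduced from \cite{Y} by semicontinuity, but that argument leaves an unknown countable set of exceptions. Some condition on $\eps$ is necessary: the conclusion fails for $\widehat{\mathfrak{sl}}_2$ at $\tau_i=\frac12$ (Remark~\ref{remfail}). We do not determine $W^\eps$ at non-regular levels.

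The proof uses the filtration of $\pi_0^\eps$ by polynomial degree. The leading term of an element of $W^\eps$ is invariant under the Weyl group, and its gradient is tangent to every reflecting hyperplane. When there are infinitely many hyperplanes, this leaves only the obvious solutions.

\subsection{}
Next we extend the diagram \eqref{diagram} to indefinite type, so that it holds for every indecomposable symmetrizable $A$. An oper has gauge invariants $\varphi_{z^1},\dots,\varphi_{z^r}$ and $v$, defined in \eqref{invariants} below.

\begin{thm}\label{thmOp}
Let $\g$ be of indefinite type.
\begin{enumerate}[(i)]
\item The map $(\varphi_{z^1},\dots,\varphi_{z^r},v):\Op_\g(D)\to\CC[[t]]^{r+1}$ is a bijection. The same holds for holomorphic or meromorphic opers on a coordinate patch, with the corresponding ring of functions in place of $\CC[[t]]$.
\item Let $\Fun\Op_\g(D)$ be the algebra of polynomials in the Taylor coefficients of these invariants. Then one has the commutative diagram \eqref{diagram}, and it is $\Aut\OO$- and $\Der\OO$-equivariant.
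\end{enumerate}
\end{thm}

By (i), a meromorphic oper on $\mathbb P^1$ is determined by its restriction to the disc at any point where it is holomorphic. This is true in finite type as well, and false in affine type \cite{LVY,Y}.

\subsection{}
Finally we turn to integrals of motion. For $\la\in\cen$, let $\I_\la$ be the space of local integrals of motion whose densities lie in the Fock module $\pi_\la$. It has a subspace $\I_\la^\ch$ of \emph{chiral} integrals, whose densities have the form $w\ket\la$ with $w\in W^\eps$. (See Section~\ref{secIM}.) Allowing $\la\neq0$ incorporates the twisted derivatives used in \cite{LVY,Y}.

For affine $\g$, let $\I^\fin_s$ be the space of local integrals of motion of spin $s$ of ordinary affine Toda theory at level $\eps$. Feigin and Frenkel \cite[\S3.2, \S4.7]{FF} showed that, for $\eps=0$ and for generic $\eps$, its dimension is the multiplicity of $s$ as an exponent of $\g$. We do not use this fact, and we do not compute the dimension at other levels.

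\begin{thm}\label{thmIM}
Let $\eps$ be regular and $\la\in\cen$, and let $-s$ be the conformal weight of $\ket\la$.
\begin{enumerate}[(i)]
\item If $\g$ is of indefinite type, or if $s\notin\ZZ_{\geq2}$, then $\I_\la=\I_\la^\ch$.
\item If $\g$ is of affine type and $s\in\ZZ_{\geq2}$, then $\I_\la\cong\I_\la^\ch\oplus\I_s^\fin$. The second summand is represented by conformal primaries, obtained by applying the explicit operator \eqref{proj}.
\end{enumerate}
\end{thm}

In a hyperbolic Toda theory, therefore, every conserved density in $\pi_0^\eps$ is a differential polynomial in the energy-momentum tensor, up to a total derivative. This proves the non-integrability conjectured in \cite{GIM} in the sense of polynomial local conservation laws, for all spins, classically and at all regular levels. Part (ii) quantizes the densities constructed in \cite{Y}. It also shows that together with the chiral densities they exhaust $\I_\la$, a question which is not treated there even for $\eps=0$.

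\subsection{}
Sections~\ref{secFF} and~\ref{secCartan} fix conventions and describe the kernel of a single screening. Theorem~\ref{thmW} is proved in Section~\ref{secW}. The two parts of Theorem~\ref{thmIM} are proved in Sections~\ref{secIM} and~\ref{secCAT}, and Theorem~\ref{thmOp} in Section~\ref{secOp}.

\section{Free fields and screening operators}\label{secFF}
In this section $\h$ is any finite-dimensional space with a nondegenerate symmetric form $(\cdot|\cdot)$ and dual bases $\{b_k\}$, $\{b^k\}$. For the standard facts about free fields used here, see \cite{FBZ}.

\subsection{Fock modules}
Let $R$ be the polynomial algebra on the $a_{-n}$, $n\geq1$, which depend linearly on $a\in\h$. Let $\partial$ and $D_{a,n}$ ($n\geq1$) be the derivations of $R$ given by
\[ \partial b_{-m}=m\,b_{-m-1},\qquad D_{a,n}b_{-m}=n\,(a|b)\,[m=n]. \]
Here $[m=n]$ is the Kronecker symbol. The Fock module $\pi_\la=\pi^\eps_\la$ is $R\ket\la$, with $a_0=\eps(a|\la)$ and $a_n=\eps D_{a,n}$ for $n\geq1$. We identify it with $R$ when convenient.

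We use two gradations of $R$: the variable $a_{-n}$ has \emph{grade} $n$ and \emph{degree} $1$. In $R$ we also write $a$ for $a_{-1}$, and $f^{(n)}$ for $\partial^nf$.

\subsection{Conformal vectors}
Let $\xi\in\h$ depend polynomially on $\eps$. Put
\[ q:=\tfrac12\sum_k b^k_{-1}b_{k,-1},\qquad \bar\omega:=(q-\xi_{-2})\ket0. \]
The modes of $\bar\omega$ are
\begin{equation}\label{Lbar}
\bar L_n=\tfrac12\sum_{k,m}{:}b^k_mb_{k,n-m}{:}+(n+1)\xi_n .
\end{equation}
For $\eps\neq0$, the operators $L_n:=\bar L_n/\eps$ obey the Virasoro relations with central charge $\dim\h-12(\xi|\xi)/\eps$. For $n\geq-1$ they are polynomial in $\eps$, so they are also defined at $\eps=0$. One has
\begin{equation}\label{La}
[L_m,a_n]=-n\,a_{m+n}+m(m+1)(\xi|a)\,[m+n=0].
\end{equation}
On $\pi_\la$ we have $L_{-1}=\partial+\la_{-1}$. The \emph{weight} $L_0$ equals the grade plus
\[ \Delta_\la:=(\xi|\la)+\tfrac\eps2(\la|\la). \]
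A vector is \emph{primary} if it is killed by all $L_n$ with $n\geq1$.

\subsection{Screenings}
For $(\al|\la)=0$, define $S_\al:\pi_\la\to\pi_{\la+\al}$ by
\begin{equation}\label{screening}
S_\al\, f\ket\la:=\frac1\eps\res_x\,\exp\Big(\sum_{n>0}\frac{\al_{-n}x^n}{n}\Big)\exp\Big(-\eps\sum_{n>0}\frac{D_{\al,n}x^{-n}}{n}\Big)f\,\ket{\la+\al}.
\end{equation}
This is polynomial in $\eps$. At $\eps=0$ it is the classical screening operator, a derivation of $R$. As an operator on $R$, $S_\al$ does not depend on $\la$, lowers the grade by one, and sends $a_{-1}$ to $-(\al|a)$.

The operator $S_\al$ commutes with $a_n$ and $D_{a,n}$ for $a\in\al^\perp$. If $\Delta_\al=1$ for all $\eps$, it also commutes with the $\bar L_n$ and $L_n$. For $\eps\neq0$ this is because it is the residue of a primary field of weight one, and for $\eps=0$ it follows by continuity.

\subsection{Symbols}
The \emph{symbol} $\sigma(F)$ of a nonzero $F\in R$ is its component of highest degree. For a subspace $V\subset R$, let $\gr V$ be the span of the symbols of its elements. By \eqref{Lbar},
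\begin{equation}\label{symbolL}
\sigma(\bar L_{-n}F)=\frac{q^{(n-2)}}{(n-2)!}\,\sigma(F),\qquad n\geq2 .
\end{equation}

For $\al\in\h$ with $(\al|\al)\neq0$, let $B_\al\subset R$ be the differential subalgebra generated by $\al^\perp$. Then $R=B_\al[\al,\al',\al'',\dots]$. Define
\[ J_\al:=B_\al\big[(\al^2)^{(n)}\big]_{n\geq0}=B_\al\big[q^{(n)}\big]_{n\geq0}. \]
The $q^{(n)}$ are algebraically independent over $B_\al$, because the highest derivative of $\al$ occurring in $q^{(n)}$ is $\al^{(n)}$. Note also that $R/J_\al$ is a free $B_\al$-module.

The next lemma collects known facts. The argument by the Kac determinant is that of Kausch and Watts \cite[\S3]{KW}.

\begin{lem}\label{rankone}
Suppose that $(\al|\al)\neq0$ and $\tau:=\eps(\al|\al)/2\notin\QQ_{>0}\setminus\ZZ$. Then $S_\al:R\to R$ is surjective, and $\gr\ker S_\al=J_\al$.
\end{lem}
\begin{proof}
Since $S_\al$ is $B_\al$-linear, we may assume $\h=\CC\al$. Take $\xi=(1-\tau)\al/(\al|\al)$, so that $\Delta_\al=1$. Let $K\subset\ker S_\al$ be the span of the vectors $\bar L_{-n_1}\cdots\bar L_{-n_p}\ket0$ with $n_1\geq\dots\geq n_p\geq2$. By \eqref{symbolL}, their symbols form a basis of $J_\al$. Hence $\gr K=J_\al$, and the generating function of $K$ by grade is $(1-y)\prod_{n\geq1}(1-y^n)^{-1}$. Counting dimensions, we see that $K=\ker S_\al$ if and only if $S_\al$ is surjective. It suffices to prove either statement.

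If $\tau=0$, then $R=K[\al]$ and $S_\al=-(\al|\al)\,\partial/\partial\al$ in these variables. This is surjective.

If $\tau\notin\QQ_{\geq0}$, the central charge is $13-6\tau-6/\tau$. By the Kac determinant formula \cite[Lecture 8]{KR}, the Verma module of weight $1$ is reducible only if $(m\tau-n)^2=(\tau+1)^2$ for some integers $m,n\geq1$. That would force $\tau\in\QQ_{\geq0}$. So $\ket\al$ generates a copy of the Verma module, which is all of $\pi_\al$ by comparison of characters. As $\ket\al\in\im S_\al$, the map is surjective.

If $\tau=1$, then $\bigoplus_{n\in\ZZ}\pi_{n\al}$ is the $A_1$ lattice vertex algebra. Each of its $L_0$-eigenspaces is a finite-dimensional $\mathfrak{sl}_2$-module, and $S_\al$ is a nonzero multiple of the raising operator from $\mathfrak{sl}_2$-weight $0$ to $\mathfrak{sl}_2$-weight $2$. So it is surjective.

If $\tau\in\ZZ_{\geq2}$, then \cite[Proposition 2.1]{Ad} states that the kernel of $S_\al$ on $\pi_0$ is the vertex subalgebra generated by this conformal vector. That subalgebra is $K$.
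\end{proof}

\section{Cartan data}\label{secCartan}
\subsection{}
We return to the algebra $\g$, with Chevalley generators $e_i,f_i$ and Weyl group $\Gamma$, following \cite{K}. Identify $\h$ with $\h^*$ by a standard invariant form with $(\al_i|\al_i)\in\QQ_{>0}$. For a real root $\beta$, write $\check\beta=2\beta/(\beta|\beta)$, and let $s_\beta$ be its reflection. Let $\h'$ be the span of the simple roots. Then $\cen=(\h')^\perp\subset\h'$.

Choose $\check\rho,\rho\in\h$ with $(\check\rho|\al_i)=1=(\rho|\check\al_i)$ for all $i$, and from now on take
\[ \xi:=\check\rho-\eps\rho . \]
Then $(\xi|\al_i)=1-\tau_i$ and $\Delta_{\al_i}=1$. So every $S_{\al_i}$ commutes with the $\bar L_n$ and $L_n$, and with $z_n$ and $D_{z,n}$ for $z\in\cen$.

In indefinite type, by \cite[Theorem 4.3]{K}, there are real numbers $c_i>0$ such that
\begin{equation}\label{kvec}
\kappa:=\sum_{i\in I}c_i\check\al_i\quad\text{satisfies}\quad(\al_j|\kappa)<0\quad\text{for all }j\in I.
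\end{equation}

\subsection{A plane of real roots}
The proof of Theorem~\ref{thmW} uses the infinite-dimensionality of $\g$ only through the following fact.

\begin{lem}\label{plane}
Some plane $U\subset\h'$ contains infinitely many pairwise non-proportional real roots. In indefinite type it can be chosen with $U\cap\cen=0$.
\end{lem}
\begin{proof}
In affine type take $U=\CC\al_i+\CC\delta$; see \cite[Proposition 6.3]{K}.

In indefinite type there are infinitely many positive real roots $\beta$, so $(\beta|\kappa)$ is unbounded. Hence $|(\beta|\check\al_i)|\geq5$ for some $\beta$ and $i$. Since $(\al_i|\check\beta)$ is a nonzero integer of the same sign, we have $p:=(\beta|\check\al_i)(\al_i|\check\beta)\geq5$. Let $U=\CC\al_i+\CC\beta$. As $p\neq4$, this is a plane on which the form is nondegenerate, so $U\cap\cen=0$.

The isometry $s_\beta s_{\al_i}$ of $U$ has determinant $1$ and trace $p-2>2$. Its eigenvalues therefore have distinct moduli, and its eigenvectors are isotropic. So the orbit of the non-isotropic vector $\beta$ meets infinitely many lines.
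\end{proof}

\section{The algebra $W^\eps$}\label{secW}
Let $J\subset R$ be the differential subalgebra generated by $q$ and $\cen$. We shall show that $\bigcap_iJ_{\al_i}=J$. For use in the next section, we prove this also modulo a central element.

Fix $\la\in\cen$, with $\la=0$ if $\g$ is affine. Let $R^\la:=R/\la_{-1}R$, which is again a polynomial algebra with an action of $\Gamma$. Let $J^\la$, $J_\beta^\la$ and $B_\beta^\la$ be the images in $R^\la$ of $J$, $J_\beta$ and $B_\beta$. For a real root $\beta$ we have $\la_{-1}\in B_\beta$. So $J_\beta^\la$ is still a polynomial algebra over $B_\beta^\la$ in the $q^{(n)}$.

\subsection{Vector fields tangent to the mirrors}
The divisibility condition below is the one that defines logarithmic vector fields in the sense of Saito \cite{Sa}. Here it is imposed for an infinite arrangement.

\begin{lem}\label{log}
Let $X:\h'\to R^\la$ be a $\Gamma$-equivariant linear map such that $X(\beta)\in\beta R^\la$ for every real root $\beta$. Then there is $g\in R^\la$ with $X(a)=ga$ for all $a\in\h'$.
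\end{lem}
\begin{proof}
The plane $U$ of Lemma~\ref{plane} embeds in $R^\la$. Take non-proportional real roots $\beta,\gamma\in U$, and write $X(\beta)=g\beta$ and $X(\gamma)=\tilde g\gamma$. For infinitely many $c\neq0$, the vector $\beta+c\gamma$ is proportional to a real root, and so divides
\[ X(\beta+c\gamma)-g\,(\beta+c\gamma)=c\,(\tilde g-g)\,\gamma . \]
Thus $\tilde g-g$ has infinitely many non-associate prime divisors, and vanishes. So the subspace $V:=\{a\in\h':X(a)=ga\}$ contains $U$.

Each reflection $s_{\al_i}$ fixes some nonzero $a\in U$. It then fixes $X(a)=ga$, and hence $g$. Therefore $V$ is $\Gamma$-stable. It contains a real root, and hence a simple root. If $\al_i\in V$ and $a_{ji}\neq0$, then $a_{ji}\al_j=\al_i-s_{\al_j}\al_i\in V$. Since $A$ is indecomposable, $V=\h'$.
\end{proof}

\subsection{The intersection of the algebras $J_{\al_i}$}
For polynomials without derivatives and $\la=0$, the next statement describes the invariants of $\Gamma$. In indefinite type, these were the subject of a conjecture of Moody, proved by Zhao and Jin \cite{ZJ}. In the presence of derivatives, $\Gamma$-invariance alone is not sufficient, as the example $\sum_k(b^k)'(b_k)'$ shows.

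\begin{prop}\label{intersection}
We have $\bigcap_{i\in I}J^\la_{\al_i}=J^\la$.
\end{prop}
\begin{proof}
Call the intersection $Z$. It contains $J^\la$ and is graded by degree. Since $s_{\al_i}$ fixes $J_{\al_i}^\la$ pointwise, every element of $Z$ is $\Gamma$-invariant. Hence $Z\subset J_\beta^\la$ for every real root $\beta$.

For $N\geq-1$, let $R_N\subset R^\la$ be the subalgebra generated by the $a^{(n)}$ with $a\in\h$, $0\leq n\leq N$, together with all $z^{(n)}$ with $z\in\cen$, $n\geq0$. For $N\geq0$ and $a\in\h'$, let $X^N_a$ be the derivation of $R^\la$ with $X_a^Nb^{(n)}=(a|b)[n=N]$. Because $(\h')^\perp=\cen$, an element of $R_N$ killed by all $X_a^N$, $a\in\h'$, lies in $R_{N-1}$. We also have
\[ X_a^Nq^{(N)}=a,\qquad X_a^Nq^{(n)}=0\quad(n<N). \]

Regard $f\in J_\beta^\la$ as a polynomial in the $q^{(n)}$ over $B_\beta^\la$. If no $q^{(n)}$ with $n>N$ occurs in $f$, then
\begin{equation}\label{chain}
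X_\beta^Nf=\beta\,\frac{\partial f}{\partial q^{(N)}} .
\end{equation}
Applying this to the highest derivative of $q$ that occurs, we see that an element of $J_\beta^\la\cap R_N$ involves only $q,\dots,q^{(N)}$.

Now let $f\in Z\cap R_N$ be homogeneous of degree $d$. We show that $f\in J^\la$, by induction on $d$ and, for fixed $d$, on $N$. The case $N=-1$ is clear, so let $N\geq0$.

The map $a\mapsto X_a^Nf$ is $\Gamma$-equivariant, and by \eqref{chain} it satisfies the hypothesis of Lemma~\ref{log}. So $X_a^Nf=ga$ for all $a\in\h'$. Comparison with \eqref{chain} gives $g\in J_\beta^\la\cap R_N$ for every real root $\beta$. Thus $g\in Z\cap R_N$, and $g$ is zero or of degree $d-2$. By induction $g\in J^\la$, and hence $g\in R_{-1}[q,\dots,q^{(N)}]$.

Let $G$ be an antiderivative of $g$ with respect to $q^{(N)}$ in this ring, homogeneous of degree $d$. Then $G\in J^\la\cap R_N$ and $X_a^NG=ga$ for all $a\in\h'$. So $f-G\in Z\cap R_{N-1}$, and the induction on $N$ applies.
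\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmW}]
The vectors \eqref{basis} lie in $W^\eps$. By \eqref{symbolL}, their symbols form a basis of $J$. On the other hand, Lemma~\ref{rankone} and Proposition~\ref{intersection} give
\[ \gr W^\eps\subset\bigcap_{i\in I}\gr\ker S_{\al_i}=\bigcap_{i\in I}J_{\al_i}=J . \]
So the vectors \eqref{basis} are linearly independent, and they span $W^\eps$ by induction on the degree.
\end{proof}

\section{Integrals of motion}\label{secIM}
\subsection{An exact sequence}
Let $\la\in\cen$ and $s:=-\Delta_\la=-(\xi|\la)$. Consider
\[ S:=\bigoplus_{i\in I}S_{\al_i}:\pi_\la\longrightarrow M_\la:=\bigoplus_{i\in I}\pi_{\la+\al_i}. \]
Its kernel is $W_\la:=W^\eps\ket\la$, where we regard $W^\eps$ as a subspace of $R$. Let $C_\la$ be its cokernel. Following \cite{FF}, we define
\[ \I_\la:=\{F\in\pi_\la:SF\in L_{-1}M_\la\}\big/L_{-1}\pi_\la,\qquad \I_\la^\ch:=W_\la/L_{-1}W_\la . \]
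The operator $L_{-1}$ is injective on $M_\la$, since on $\pi_{\la+\al_i}$ it multiplies symbols by $\la+\al_i\neq0$. It follows that there is an exact sequence
\begin{equation}\label{ses}
0\to\I_\la^\ch\to\I_\la\to\ker(L_{-1}|_{C_\la})\to0 ,
\end{equation}
in which $[F]$ is sent to the class of the unique $w$ with $SF=L_{-1}w$.

The first part of the next lemma is the usual argument for vacuum-like vectors; cf.\ \cite{Li}.

\begin{lem}\label{vacuumlike}
Let $u\in C_\la$ satisfy $L_{-1}u=0$. Then $L_nu=0$ for $n\geq0$, and $D_{z,n}u=0$ for $z\in\cen$, $n\geq1$. If $s\notin\ZZ_{\geq2}$, then $u=0$.
\end{lem}
\begin{proof}
Both families of operators kill $u$ for large $n$. We descend using $[L_{-1},L_n]=-(n+1)L_{n-1}$ for $n\geq1$, and $[L_{-1},D_{z,n}]=-nD_{z,n-1}$ for $n\geq2$.

In particular $u$ has weight $0$. The weights of $M_\la$ lie in $1-s+\ZZ_{\geq0}$, so $u=0$ unless $s\in\ZZ_{\geq1}$. If $s=1$, the weight $0$ subspace of $M_\la$ is spanned by the $\ket{\la+\al_i}$. It lies in $\im S$, because $Sa_{-1}\ket\la=-\sum_i(\al_i|a)\ket{\la+\al_i}$ and the $\al_i$ are linearly independent.
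\end{proof}

\subsection{Proof of Theorem~\ref{thmIM}(i)}
By Lemma~\ref{vacuumlike} and \eqref{ses}, we may assume that $\g$ is of indefinite type and $\la\neq0$. Identify $\pi_\la$ with $R$, so that $L_{-1}=\partial+\la$. Let $SF\in L_{-1}M_\la$. Choose $F$ of least degree in its class modulo $W_\la+L_{-1}R$, where $\deg0=-\infty$. Suppose $F\neq0$, and put $d=\deg F$.

Since $S_{\al_i}$ is surjective, for each $i$ there is $G_i\in R$ with $F-L_{-1}G_i\in\ker S_{\al_i}$. Choose $G_i$ of least degree. We claim that $\deg G_i<d$. Otherwise $F-L_{-1}G_i$ has symbol $-\la\,\sigma(G_i)$, which lies in $J_{\al_i}$. As $R/J_{\al_i}$ is a free $B_{\al_i}$-module, $\sigma(G_i)$ lies in $J_{\al_i}=\gr\ker S_{\al_i}$. We could then lower the degree of $G_i$ by subtracting an element of $\ker S_{\al_i}$. This proves the claim.

The component of degree $d$ of $F-L_{-1}G_i$ therefore lies in $J_{\al_i}$, and is congruent to $\sigma(F)$ modulo $\la$. By Proposition~\ref{intersection}, $\sigma(F)=j+\la G$, with $j\in J$ and $G\in R$ homogeneous of degrees $d$ and $d-1$. Choose $w\in W_\la$ with symbol $j$, or $w=0$ if $j=0$. Then $F-w-L_{-1}G$ has degree less than $d$, a contradiction.\qed

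\section{Conformal affine Toda}\label{secCAT}
In this section $\g$ is affine, so that $\cen=\CC\delta$. We assume that
\[ h_\eps:=(\xi|\delta)\neq0 . \]
At $\eps=0$ this number is the Coxeter number. The assumption holds in Theorem~\ref{thmIM}(ii), since $s\neq0$ there, and then $\la=-s\delta/h_\eps$.

We have $\h=\h'\oplus\CC\xi$. We shall eliminate first the variables $\xi_{-n}$ and then the variables $\delta_{-n}$, using operators that commute with the screenings. The procedure is modelled on the passage to transverse states in the no-ghost theorem \cite{GT}.

\subsection{Subquotients of the Fock modules}
Let $\mu\in\h'$, so that $\delta_0=0$ on $\pi_\mu$. Put $d_n:=D_{\delta,n}=nh_\eps\,\partial/\partial\xi_{-n}$ for $n\geq1$, and $d_0:=0$. By \eqref{La}, for $m\geq-1$ and $n\geq1$,
\begin{equation}\label{HV}
[L_m,d_n]=-n\,d_{m+n},\qquad [L_m,\delta_{-n}]=n\,\delta_{m-n}+m(m+1)h_\eps\,[m=n].
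\end{equation}
Define
\[ \pi_\mu':=\bigcap_{n\geq1}\ker d_n,\qquad \pi_\mu'':=\bigcap_{n\geq2}\ker d_n=\pi_\mu'[\xi_{-1}],\qquad \pi^\fin_\mu:=\pi'_\mu\Big/\sum_{n\geq1}\delta_{-n}\pi'_\mu . \]
The space $\pi_\mu'$ is stable under $L_m$ for $m\geq-1$, and $\pi_\mu''$ is stable under $L_m$ for $m\geq0$. Let $\pi_\mu^\aff$ be the space of primary vectors in $\pi_\mu'$. We write $M_\la'$, $M_\la''$ and $M_\la^\aff$ for the corresponding subspaces of $M_\la$, and we put $\CC[\delta_-]:=\CC[\delta_{-n}]_{n\geq1}$.

The quotient $\pi_\mu^\fin$ is a Fock module for $\h'/\CC\delta$, and depends only on $\mu$ modulo $\delta$. The operators $S_{\al_i}$ and $L_{-1}$ descend to the screenings and the translation operator of affine Toda theory. By definition, $\I_s^\fin$ is the space of $f\in\pi_0^\fin$ of grade $s+1$ such that $S_{\al_i}f\in L_{-1}\pi_{\al_i}^\fin$ for all $i$, modulo the image of $L_{-1}$.

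\subsection{Two projections}
Neither of the next two lemmas requires $\eps$ to be regular.

\begin{lem}\label{primary}
We have $\pi'_\mu=\CC[\delta_-]\otimes\pi_\mu^\aff$. Hence the quotient map $\pi_\mu^\aff\to\pi_\mu^\fin$ is an isomorphism, compatible with the screenings. Its inverse is induced by the projection $P':\pi_\mu'\to\pi_\mu^\aff$ given by
\begin{equation}\label{proj}
P':=P_1P_2P_3\cdots,\qquad P_n:=\sum_{k\geq0}\frac1{k!}\Big(\frac{-\delta_{-n}}{n(n+1)h_\eps}\Big)^kL_n^k .
\end{equation}
This projection commutes with $S$. If $w\in M'_\la$ and $L_nw\in\im S$ for all $n\geq1$, then $w-P'w\in\im S$.
\end{lem}
\begin{proof}
Let $V_n$ be the joint kernel in $\pi'_\mu$ of the $L_m$ with $m>n$. It contains all vectors of $\pi'_\mu$ of grade at most $n$, and $V_0=\pi_\mu^\aff$. Let $n\geq1$. Since $\delta_k=0$ on $\pi_\mu'$ for $k\geq0$, the Virasoro relations and \eqref{HV} show that $L_n$ and $\delta_{-n}$ preserve $V_n$, with commutator $n(n+1)h_\eps\neq0$. Moreover $L_n$ is locally nilpotent. So $V_n=\CC[\delta_{-n}]\otimes V_{n-1}$, and $P_n$ is the projection onto $V_{n-1}$ along $\delta_{-n}V_n$. This gives the decomposition and the formula for $P'$. The last two statements hold because $L_n$ and $\delta_{-n}$ commute with $S$.
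\end{proof}

\begin{lem}\label{transverse}
There are projections $P'':\pi_\mu\to\pi_\mu''$ which preserve weights and commute with $S$, and such that $w-P''w\in\im S$ whenever $w\in M_\la$ and $d_nw\in\im S$ for all $n\geq2$. Moreover, the span of the vectors \eqref{basis} meets $\pi_0''$ in $\CC[\delta_-]\ket0$.
\end{lem}
\begin{proof}
Grade $\pi_\mu$ by the degree in the variables $\xi_{-n}$, which we call the $\xi$-degree. Contraction with $\delta$ shows that
\[ \sum_kb^k\otimes b_k\in h_\eps^{-1}(\xi\otimes\delta+\delta\otimes\xi)+\h'\otimes\h' . \]
Hence, by \eqref{Lbar}, for $m\geq2$ the operator $\bar L_{-m}$ is multiplication by
\[ y_m:=(1-m)\,\xi_{-m}+h_\eps^{-1}\sum_{k=1}^{m-1}\delta_{k-m}\,\xi_{-k}, \]
plus terms that do not raise the $\xi$-degree. The change of variables from the $\xi_{-m}$ to the $y_m$ is triangular, so $\pi_\mu=\pi_\mu''[y_2,y_3,\dots]$. The component of highest $\xi$-degree of the vector \eqref{basis} is $y_{n_1}\cdots y_{n_p}\mathsf m\ket0$. This proves the last assertion.

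By triangularity, $\partial/\partial y_m$ is a locally finite sum of the $d_n$, $n\geq m$, with coefficients in $\CC[\delta_-]$ that do not depend on $\mu$. So the operator
\[ E:=\sum_{m\geq2}\bar L_{-m}\frac{\partial}{\partial y_m} \]
commutes with $S$, preserves the grade and kills $\pi_\mu''$. It differs from $\sum_my_m\,\partial/\partial y_m$ by terms that lower the $\xi$-degree. The two operators thus have the same characteristic polynomial in each grade, and the generalized kernel of $E$ is exactly $\pi_\mu''$.

Let $P''$ be the projection onto $\pi_\mu''$ along the other generalized eigenspaces of $E$. It commutes with $S$, and in bounded grades it is a polynomial in $E$ with constant term $1$. If $d_nw\in\im S$ for all $n\geq2$, then $Ew\in\im S$, and so $w-P''w\in\im S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmIM}(ii)}
Now let $\eps$ be regular and $s\in\ZZ_{\geq2}$. By Theorem~\ref{thmW} and Lemma~\ref{transverse},
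\begin{equation}\label{Wcap}
W_\la\cap\pi_\la''=\CC[\delta_-]\ket\la .
\end{equation}

\begin{lem}\label{lift}
If $w\in M_\la^\aff\cap\im S$ has weight $0$ or $1$, then $w=SF$ for some $F\in\pi_\la^\aff$ of the same weight.
\end{lem}
\begin{proof}
Write $w=SF$ with $F$ of the same weight as $w$. Applying $P''$, we may assume $F\in\pi_\la''$. The vectors $d_1F$ and $L_nF$, $n\geq1$, are killed by $S$. By \eqref{Wcap} they lie in $\CC[\delta_-]\ket\la$. Therefore
\[ L_nd_1F=d_1L_nF-d_{n+1}F=0,\qquad n\geq1 . \]
So $d_1F$ is a primary vector in $\CC[\delta_-]\ket\la$. By Lemma~\ref{primary} it is a multiple of $\ket\la$. But its weight is $-1$ or $0$, whereas $\ket\la$ has weight $-s\leq-2$. Hence $d_1F=0$, that is, $F\in\pi_\la'$. Now replace $F$ by $P'F$.
\end{proof}

We shall also use the fact that $L_{-1}$ sends vectors of weight $0$ in $\pi_\mu^\aff$ into $\pi_\mu^\aff$. Indeed, for such a vector $w$ we have $L_nL_{-1}w=(n+1)L_{n-1}w=0$ for all $n\geq1$.

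Let $f$ represent a class in $\I_s^\fin$, so that $S_{\al_i}f=L_{-1}g_i$ with $g_i$ of grade $s-1$. By Lemma~\ref{primary}, $f$ and $(g_i)_{i\in I}$ have unique lifts $F\in\pi_\la^\aff$ and $w\in M_\la^\aff$. Their weights are $1$ and $0$. Both $SF$ and $L_{-1}w$ lie in $M_\la^\aff$, and they have the same image in the quotient. So $SF=L_{-1}w$. In the same way, if $f$ is a total derivative then so is $F$. We obtain a linear map
\[ \I_s^\fin\to\I_\la,\qquad [f]\mapsto[F]. \]
In view of \eqref{ses}, it remains to show that the composite map $\I_s^\fin\to\ker(L_{-1}|_{C_\la})$, $[f]\mapsto[w]$, is bijective.

\emph{Injectivity.} If $w\in\im S$, then $w=SG$ with $G\in\pi_\la^\aff$ of weight $0$, by Lemma~\ref{lift}. By \eqref{Wcap}, $F-L_{-1}G$ lies in $\CC[\delta_-]\ket\la$. It has grade $s+1>0$, so its image in $\pi_0^\fin$ vanishes. Thus $f$ is a total derivative.

\emph{Surjectivity.} Let $u\in\ker(L_{-1}|_{C_\la})$. By Lemma~\ref{vacuumlike}, $u$ has a representative $w$ of weight $0$, and every representative is sent into $\im S$ by all $L_n$ and $d_n$ with $n\geq1$. We improve $w$ in three steps.

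First, by Lemma~\ref{transverse}, we may assume $w\in M_\la''$. Second, write $d_1w=SG$ with $G$ of weight $-1$; applying $P''$, we may take $G\in\pi_\la''$. Since $d_1=h_\eps\,\partial/\partial\xi_{-1}$, we have $G=d_1\tilde G$ for some $\tilde G\in\pi_\la''$ of weight $0$. Replacing $w$ by $w-S\tilde G$, we may assume $w\in M_\la'$. Third, by Lemma~\ref{primary}, we may assume $w\in M_\la^\aff$.

Now $L_{-1}w$ lies in $M_\la^\aff\cap\im S$ and has weight $1$. By Lemma~\ref{lift}, $L_{-1}w=SF$ with $F\in\pi_\la^\aff$ of weight $1$. The image of $F$ in $\pi_0^\fin$ defines a class in $\I_s^\fin$ which is sent to $u$.\qed

\begin{rem}
Write the density just constructed as $F=\mathbf v_s\ket\la$. Then $\mathbf v_s\ket0\in\pi_0^\aff$ is primary of weight $s+1$. The operator $L_{-1}$ on $\pi_\la$ corresponds to $L_{-1}-s\,\delta_{-1}/h_\eps$ on $\pi_0$. At $\eps=0$, this is the canonical translation operator of \cite{Y} acting on primaries of weight $s$, and the $\mathbf v_s$ are the densities constructed there. Lemma~\ref{primary} is the quantum counterpart of \cite[Theorem 3]{Y}.
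\end{rem}

\begin{rem}\label{remfail}
Take $\g=\widehat{\mathfrak{sl}}_2$ with $(\al_i|\al_i)=2$, and $\eps=\frac12$, so that $h_\eps=1$. In $\h'/\CC\delta$ put $\al:=\al_1=-\al_0$, and let $f=\al_{-1}^3-\al_{-3}$. The second exponential in \eqref{screening} replaces $\al_{-n}$ by $\al_{-n}-x^{-n}$. Hence
\[ \eps S_\al f=\res_x\,(1+\al_{-1}x+\cdots)\big(f-3\al_{-1}^2x^{-1}+3\al_{-1}x^{-2}\big)=0 . \]
As $f$ is odd in $\al$, we also have $S_{-\al}f=0$. So the lift of $f$ to $\pi_0^\aff$ lies in $W^\eps$, and not in $\CC[\delta_-]\ket0$. By Lemma~\ref{transverse}, it is not in the span of the vectors \eqref{basis}. Thus regularity cannot be dropped from Theorem~\ref{thmW}.
\end{rem}

\section{$\g$-Opers and $\g$-Miura opers}\label{secOp}
In this section $\g$ is of indefinite type and $\eps=0$. Let $\g=\bigoplus_j\g_j$ be the principal gradation, and put $p_{-1}:=\sum_if_i$.

\subsection{Absence of higher exponents}
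The next lemma rests on the positivity theorem of Kac and Peterson. Elements of the same kind as $e$ and $f$ below were used in the hyperbolic case in \cite{NO}.

\begin{lem}\label{exponents}
We have $[p_{-1},\g_1]=\h'$ and $[p_{-1},\g_2]=\{x\in\g_1:(p_{-1}|x)=0\}$. For all $j\geq2$, we have $[p_{-1},\g_{j+1}]=\g_j$.
\end{lem}
\begin{proof}
The first equality is clear. For $j\geq1$, the annihilator of $[p_{-1},\g_{j+1}]$ in $\g_{-j}$ is the centralizer of $p_{-1}$ in $\g_{-j}$. For $j=1$ this centralizer is $\CC p_{-1}$, since the Dynkin diagram is connected. We must show that it vanishes for $j\geq2$.

With the notation of \eqref{kvec}, put $e=\sum_i\sqrt{c_i}\,e_i$ and $f=\sum_i\sqrt{c_i}\,f_i$, so that $[e,f]=\kappa$. The contravariant Hermitian form $\langle\cdot,\cdot\rangle$ on $\g$ makes distinct root spaces orthogonal and makes $\mathrm{ad}\,e_i$ adjoint to $\mathrm{ad}\,f_i$. It is positive definite on $\n_-$ \cite[Theorem 11.7]{K}. The eigenvalues of $\mathrm{ad}\,\kappa$ on $\n_-$ are positive. For nonzero $x\in\g_{-j}$ with $j\geq2$, we have $[e,x]\in\n_-$, and so
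\[ \langle[f,x],[f,x]\rangle=\langle[e,x],[e,x]\rangle+\langle x,[\kappa,x]\rangle>0 . \]
Thus $\mathrm{ad}\,f$ is injective on $\g_{-j}$. Rescaling the Chevalley generators gives a graded automorphism of $\g$ which takes $f$ to $p_{-1}$.
\end{proof}

\subsection{The canonical form}
Let $\A$ be $\CC[[t]]$, or the ring of holomorphic or meromorphic functions on a patch with coordinate $t$. As in \cite{LVY,Y}, an \emph{oper} is a class of connections
\[ d+(p_{-1}+b_0+b_1+\cdots)\,dt,\qquad b_j\in\g_j\otimes\A, \]
modulo the gauge transformations $g=\exp(x_1+x_2+\cdots)$ with $x_j\in\g_j\otimes\A$. Infinite sums are allowed. These transformations send $B=p_{-1}+\sum_j b_j$ to $gBg^{-1}-g'g^{-1}$. Define
\begin{equation}\label{invariants}
\varphi_z:=(z|b_0)\quad(z\in\cen),\qquad v:=\tfrac12(b_0|b_0)+(p_{-1}|b_1)+(\check\rho|b_0').
\end{equation}
These are gauge invariant. Indeed, $b_0$ changes by $[x_1,p_{-1}]\in\h'\otimes\A$. So $\varphi_z$ is unchanged, and $(\check\rho|b_0')$ changes by $(x_1'|p_{-1})$. The first two terms of $v$ add up to $\frac12(B|B)$, which changes by $-(p_{-1}|x_1')$.

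\begin{proof}[Proof of Theorem~\ref{thmOp}(i)]
We fix the gauge one grade at a time, as in \cite{DS}. Choose a complement $\h''$ to $\h'$ in $\h$, and an index $i\in I$. The transformation $\exp(x_{j+1})$ leaves $b_0,\dots,b_{j-1}$ unchanged and adds $[x_{j+1},p_{-1}]$ to $b_j$. So by Lemma~\ref{exponents}, every oper has a representative
\[ d+(p_{-1}+b_0+y\,e_i)\,dt,\qquad b_0\in\h''\otimes\A,\quad y\in\A . \]
The form pairs $\cen$ perfectly with $\h''$, and $(p_{-1}|e_i)\neq0$. Hence the invariants \eqref{invariants} map the set of such connections bijectively onto $\A^{r+1}$.
\end{proof}

\subsection{Identification of $W^0$ with $\Fun\Op_\g(D)$}
A change of coordinate $\mu\in\Aut\OO$ acts by substitution, followed by the gauge transformation $(\mu')^{\check\rho}$ which restores the term $p_{-1}$. Explicitly,
\[ b_0\mapsto\mu'\,b_0(\mu)-\frac{\mu''}{\mu'}\check\rho,\qquad b_j\mapsto(\mu')^{j+1}b_j(\mu)\quad(j\geq1). \]
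Substituting in \eqref{invariants}, we find
\[ \varphi_z\mapsto\mu'\varphi_z(\mu)-(z|\check\rho)\frac{\mu''}{\mu'},\qquad v\mapsto(\mu')^2v(\mu)-(\check\rho|\check\rho)\,\{\mu,t\}, \]
where $\{\mu,t\}$ is the Schwarzian derivative. So $\Aut\OO$ and $\Der\OO$ act on $\Fun\Op_\g(D)$.

\begin{proof}[Proof of Theorem~\ref{thmOp}(ii)]
A \emph{Miura oper} is a connection $d+(p_{-1}-\chi)dt$ with $\chi\in\h[[t]]$. Identify $\pi_0^0=R$ with $\Fun\MOp_\g(D)$ by letting $a_{-n}$ be the coefficient of $t^{n-1}$ in $(a|\chi)$. For $m\geq-1$, the vector field $t^{m+1}\partial_t$ varies $\chi$ by
\[ (t^{m+1}\chi)'+m(m+1)t^{m-1}\check\rho . \]
By \eqref{La}, the resulting variation of $a_{-n}$ is $[L_m,a_{-n}]$. So the identification is equivariant, as in \cite{F,Y}. The map $\MOp_\g(D)\to\Op_\g(D)$ is equivariant by construction.

On Miura opers we have $\varphi_z=-(z|\chi)$ and $v=\frac12(\chi|\chi)-(\check\rho|\chi')$. So the coefficients of $t^n$ in $\varphi_z$ and $v$ pull back to $-z_{-n-1}\ket0$ and $\bar L_{-n-2}\ket0$ respectively. By Theorem~\ref{thmW} at $\eps=0$, these elements, for $z=z^1,\dots,z^r$ and $n\geq0$, freely generate the commutative algebra $W^0$. Hence pullback is an isomorphism from $\Fun\Op_\g(D)$ onto $W^0$.
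\end{proof}

\end{document}
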